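\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathbb E}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks

\begin{document}

\title[A capacity test for stochastic completeness]{A necessary and sufficient capacity test for stochastic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize stochastic completeness of weighted graphs by a Grigor'yan type test along rays. The test uses logarithms of capacities and edge lengths that are adapted up to the Laplacian of a bounded corrector. Without the corrector it contains the capacity criterion of Gu, Hao, Huang, and Sun, removes the logarithmic loss in their example, and, with one more term, is exact on every weighted half-line. The corrector is unavoidable already for weakly spherically symmetric graphs, whose stochastic completeness can be destroyed by an arbitrarily small relative change of the edge weights. We also prove a characterization for regular Dirichlet forms and strengthen the criterion of Ding, Huang, Liu, and Zhou.
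\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A weighted graph is stochastically complete if the lifetime $\zeta$ of its minimal continuous-time Markov chain is almost surely infinite. The model for geometric tests of this property is Grigor'yan's theorem \cite{Gri86,Gri99}: a complete Riemannian manifold is stochastically complete if
\[
\int^\infty\frac{r\,\dd r}{\log\operatorname{vol}B(o,r)}=\infty .
\]

Folz \cite{Folz} proved the same test for graphs with intrinsic metrics; see \cite{Huang14,HKS} for other proofs and weaker hypotheses. Gu, Hao, Huang, and Sun \cite[Theorem~1.1]{GHHS} replaced volume by capacity. They showed that a locally finite graph with a complete intrinsic path metric is stochastically complete if its balls satisfy
\begin{equation}\label{eq:old}
\int_1^\infty\frac{r\,\dd r}{\log(e+\capa(B_r))}=\infty .
\end{equation}
Ding, Huang, Liu, and Zhou \cite{DHLZ} have since extended \eqref{eq:old} to regular Dirichlet forms without killing.

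Condition \eqref{eq:old} is not necessary. An example in \cite[Section~5.2]{GHHS} shows that it misses a logarithmic range even on half-lines, and that paper closes by pointing to the problem of finding a refinement that is sharp on half-lines and on weakly spherically symmetric graphs. Here we give a refinement that is sharp on all graphs. We also show that a refinement which is stable under bounded changes of the weights can be sharp on the first class, but not on the second.

Let $(V,b,m)$ be a countably infinite connected weighted graph with a root $o$. Here $m>0$, and $b\ge0$ is symmetric, vanishes on the diagonal, and satisfies $\sum_yb(x,y)<\infty$. Local finiteness is not assumed. Put
\[
Lu(x):=\sum_yb(x,y)(u(x)-u(y)),\qquad
\cE(u):=\frac12\sum_{x,y}b(x,y)(u(x)-u(y))^2 .
\]
For finite $A$, let $\capa(A)$ be the infimum of $\cE(h)$ over finitely supported $h$ with $h\ge1$ on $A$. For infinite $A$, take the supremum over finite subsets.

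A \emph{gauge} is a function $F:V\to[1,\infty)$ such that, for some constant $C$,
\[
\capa(\{F\le r\})\le Ce^r,\qquad r\ge1 .
\]
The basic example is $F(x)=\log(e+\capa(B_{d(o,x)}))$ for a metric $d$ with finite balls. A length function $\rho:V\times V\to[0,\infty)$, not necessarily symmetric, is \emph{weakly adapted} if there is a bounded function $\phi$, the \emph{corrector}, with
\begin{equation}\label{eq:adapted}
\sum_yb(x,y)\rho(x,y)^2\le m(x)+L\phi(x),\qquad x\in V .
\end{equation}
It is \emph{adapted} if one can take $\phi=0$. A \emph{ray} is an infinite path $\gamma=(x_0=o,x_1,\ldots)$ with distinct vertices. Along a ray we write
\[
\rho_i:=\rho(x_i,x_{i+1}),\qquad s_i:=\rho_0+\dots+\rho_i,
\]
and we set
\begin{equation}\label{eq:T}
T(\gamma):=\sum_{i=0}^\infty\left(\frac{s_i\rho_i}{F(x_i)}+\rho_i^2\right).
\end{equation}
The first term is a Riemann sum for the integral in \eqref{eq:old}, taken in the arc length of $\gamma$. The second has no counterpart for diffusions.

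\begin{theorem}\label{thm:main}
The graph $(V,b,m)$ is stochastically complete if and only if there are a weakly adapted length function $\rho$ and a gauge $F$ such that $T(\gamma)=\infty$ for every ray $\gamma$.
\end{theorem}

In the sufficiency direction a third term may be added. We use the convention $1/0=\infty$.

\begin{theorem}\label{thm:suff}
Let $\rho$ be weakly adapted and let $F$ be a gauge. If
\begin{equation}\label{eq:three}
T(\gamma)+\sum_{i=0}^\infty\frac{m(x_i)}{\capa(\{x_i\})}=\infty
\qquad\text{for every ray }\gamma,
\end{equation}
then $(V,b,m)$ is stochastically complete.
\end{theorem}

No completeness of $\rho$ is required, and different rays may owe the divergence to different terms or different scales. The following radial case is directly comparable with \eqref{eq:old}.

\begin{corollary}\label{cor:radial}
Let $d:V\to[0,\infty)$ have finite sublevel sets $B_r=\{d\le r\}$, and suppose that $\rho(x,y):=1\wedge(d(y)-d(x))_+$ satisfies $\sum_yb(x,y)\rho(x,y)^2\le Mm(x)$ for some constant $M$. Put
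\[
\sigma(r):=\inf\{\rho(x,y):x\in B_r,\ y\notin B_r,\ b(x,y)>0\}.
\]
Then $(V,b,m)$ is stochastically complete if
\begin{equation}\label{eq:radial}
\int_1^\infty\left(\frac{r}{\log(e+\capa(B_r))}+\sigma(r)\right)\dd r=\infty .
\end{equation}
\end{corollary}

Dropping $\sigma$ gives \cite[Theorem~1.1]{GHHS} and \cite[Theorem~4.4]{DHLZ}. With $\sigma$, the test detects the whole stochastically complete range in the example of \cite{GHHS}. Moreover, \eqref{eq:three} with no corrector is necessary and sufficient on every weighted half-line.

\begin{remark}\label{rem:stable}
If \eqref{eq:three} holds with an adapted $\rho$ and $b\le b'\le\kappa b$, then it holds on $(V,b',m)$ with the adapted lengths $\rho/\sqrt\kappa$ and the same gauge.
\end{remark}

No sufficient condition with this stability can be sharp on weakly spherically symmetric graphs.

\begin{theorem}\label{thm:unstable}
For every $\kappa>1$ there are a locally finite, weakly spherically symmetric, stochastically complete graph $(V,b,m)$ and weights $b\le b'\le\kappa b$ such that $(V,b',m)$ is stochastically incomplete. In particular, the corrector in Theorem~\ref{thm:main} cannot be omitted, even if \eqref{eq:three} is used as the test.
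\end{theorem}

For regular Dirichlet forms we replace rays by cutoff functions. Theorem~\ref{thm:form} is the resulting characterization, and Corollary~\ref{cor:form} is an integral test that strictly improves \cite[Theorem~1.1]{DHLZ}.

The proof of sufficiency builds on three ideas of \cite{GHHS}: decompose the current of the $1$-resolvent into paths, bound a mean path energy by the mass of the resolvent, and use capacity to bound the resolvent from below along the paths. We keep these estimates on individual rays instead of averaging at a fixed radius, and we retain the discrete part of the path energy. For necessity we take logarithmic cutoffs of $1$-superharmonic functions and separate their scales so that the sum of their energies has a bounded potential. That potential is the corrector.

Characterizations by Khas'minskii functions or by bounded solutions are classical \cite[Chapter~7]{KLW}, as is Oshima's criterion \cite[Theorem~1.6.6]{FOT}. Like these, the necessity part of Theorem~\ref{thm:main} is an existence statement: $\rho$ and $F$ are built from the resolvent. What distinguishes the theorem is that the volume and capacity tests are immediate special cases with $\phi=0$. Its form is modelled on the extremal length description of recurrence \cite{Duffin,LP}. For general manifolds, instability of stochastic completeness under quasi-isometries is due to T.~Lyons \cite{Lyons}. The point of Theorem~\ref{thm:unstable} is that the unperturbed graph can be weakly spherically symmetric.

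Section~\ref{sec:prelim} collects facts about resolvents and gauges. Section~\ref{sec:flow} contains the estimates along flow lines, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:suff} and Corollary~\ref{cor:radial}. Section~\ref{sec:forms} treats Dirichlet forms. Section~\ref{sec:examples} discusses half-lines and proves Theorem~\ref{thm:unstable}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $[t]:=(0\vee t)\wedge1$. Note that $[t]-[t']\le(t-t')_+$.

\subsection{The resolvent kernel}

The following facts are standard; see \cite[Chapters~2 and~7]{KLW}. For finite $D\subset V$, let $g_D(\cdot,y)$ be the solution of $(L+m)u=\1_{\{y\}}$ in $D$ that vanishes outside $D$. As $D\uparrow V$, these kernels increase to a symmetric kernel $g>0$. For $\mu\ge0$ on $V$ put
\[
G\mu(x):=\sum_yg(x,y)\mu(y).
\]
If $G\mu$ is bounded, then $(L+m)G\mu=\mu$. One has $Gm(x)=1-\E_xe^{-\zeta}$, and stochastic completeness is equivalent both to $Gm\equiv1$ and to $Gm(o)=1$. We write
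\[
w:=g(\cdot,o),\qquad w_D:=g_D(\cdot,o),\qquad p:=1-\sum_xw(x)m(x).
\]
Thus $0<w\le1/m(o)$, and the graph is stochastically complete if and only if $p=0$.

We call $u$ \emph{$1$-superharmonic} if it is bounded and nonnegative and $(L+m)u\ge0$. This class contains $w$ and the nonnegative constants, and it is closed under minima.

\begin{lemma}\label{lem:comparison}
Let $u$ be $1$-superharmonic and $\mu\ge0$. Then $G\mu\le u$ on $V$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu\le(L+m)u$;
\item[(b)] $G\mu\le u$ on $\{\mu>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_D\mu:=\sum_yg_D(\cdot,y)\mu(y)$. If $G_D\mu-u$ is positive somewhere, it attains a positive maximum at some $x\in D$. Applying $L+m$ at $x$ gives $\mu(x)>(L+m)u(x)\ge0$, which is impossible in either case. Now let $D\uparrow V$.
\end{proof}

\subsection{Two gauges}

\begin{lemma}\label{lem:gauge}
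The function $\log(e+w^{-2})$ is a gauge. If $d:V\to[0,\infty)$ has finite sublevel sets $B_r$, then $x\mapsto\log(e+\capa(B_{d(x)}))$ is a gauge.
\end{lemma}

\begin{proof}
Let $A\subset\{w\ge t\}$ be finite. We have $\cE(w_D)=\sum w_DLw_D\le w(o)$. Testing with $w_D/\min_Aw_D$ and letting $D\uparrow V$ gives $\capa(A)\le w(o)/t^2$. This proves the first claim. If the second function is at most $r$ on a finite set $A$, then $\capa(A)\le\capa(B_{\max_Ad})\le e^r$.
\end{proof}

\section{Flow decomposition and estimates along rays}\label{sec:flow}

\subsection{The random flow line}

Set $\theta(x,y):=b(x,y)(w(x)-w(y))_+$. The equation $(L+m)w=\1_{\{o\}}$ says that
\begin{equation}\label{eq:balance}
\Theta(x):=m(x)w(x)+\sum_y\theta(x,y)=\1_{\{o\}}(x)+\sum_y\theta(y,x).
\end{equation}
We use the standard random path of an acyclic flow \cite[Chapter~3]{LP}. It starts at $o$. From $x$ it moves to $y$ with probability $\theta(x,y)/\Theta(x)$, and it stops with probability $m(x)w(x)/\Theta(x)$. Let $\Pi$ be its law. Since $w$ decreases strictly along the path, a path that never stops is a ray.

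\begin{lemma}\label{lem:flow}
One has $\Pi\{\gamma\text{ uses }(x,y)\}\le\theta(x,y)$ and $\Pi\{\gamma\text{ is a ray}\}\ge p$.
\end{lemma}

\begin{proof}
Let $N_n(x)$ be the expected number of visits to $x$ at times less than $n$. Then $N_0=0$ and
\[
N_{n+1}(x)=\1_{\{o\}}(x)+\sum_yN_n(y)\frac{\theta(y,x)}{\Theta(y)} .
\]
By \eqref{eq:balance} and induction, $N_n\le\Theta$. This gives the first claim. It also shows that the path stops at $x$ with probability at most $m(x)w(x)$, and summing over $x$ gives the second.
\end{proof}

\subsection{The capacity estimate}

The next lemma is a weak-type form of \cite[Lemma~3.5]{GHHS}.

\begin{lemma}\label{lem:hit}
For $A\subset V$ and $t>0$,
\[
\Pi\{\gamma\text{ is a ray that meets }A\cap\{w\le t\}\}\le t\capa(A).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $A$ is finite. Let $h$ be finitely supported with $h\ge1$ on $A$, and put $u:=2h-w/t$. On the event in question, $u\ge1$ at some vertex of $\gamma$, and $u<0$ at all sufficiently late vertices. Hence $\sum_i(u(x_i)-u(x_{i+1}))_+\ge1$. By Lemma~\ref{lem:flow}, the probability is at most
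\[
\sum_{x,y}\theta(x,y)(u(x)-u(y))_+\le t\,\cE(h).
\]
Here we used
\begin{equation}\label{eq:square}
a(2k-a/t)_+\le tk^2,\qquad a\ge0,\ k\in\mathbb R,
\end{equation}
with $a=w(x)-w(y)$ and $k=h(x)-h(y)$. Take the infimum over $h$.
\end{proof}

\subsection{A Hardy inequality}

The following is a form of the classical weighted inequality of Hardy and Copson.

\begin{lemma}\label{lem:hardy}
Let $\rho_i\ge0$ and $\alpha_i>0$, and put $s_i=\sum_{j\le i}\rho_j$ and $A_i=\sum_{j\le i}\alpha_j$. Then
\[
\sum_i\frac{s_i\rho_i}{A_i}\le2\sum_i\frac{\rho_i^2}{\alpha_i}.
\]
\end{lemma}

\begin{proof}
It suffices to treat finite sums. Let $q_i:=s_i/A_i$. Since $s_{i-1}^2/A_{i-1}\ge2q_is_{i-1}-q_i^2A_{i-1}$, we have
\[
\frac{s_i^2}{A_i}-\frac{s_{i-1}^2}{A_{i-1}}\le2q_i\rho_i-q_i^2\alpha_i,
\]
where the second fraction is zero for $i=0$. Summing gives $\sum q_i^2\alpha_i\le2\sum q_i\rho_i$. The claim follows from $(\sum q_i\rho_i)^2\le\sum q_i^2\alpha_i\sum\rho_i^2/\alpha_i$.
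\end{proof}

\section{Rays and stochastic completeness}\label{sec:proofs}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Suppose that $p>0$, so that the rays have positive $\Pi$-measure. We show that both series in \eqref{eq:three} converge on almost every ray.

Let $\mu(x):=\sum_yb(x,y)\rho(x,y)^2$. Adding a constant to $\phi$, we may assume $\phi\ge0$. Then $\mu\le(L+m)(1+\phi)$, so $G\mu\le1+\phi$ by Lemma~\ref{lem:comparison}(a). Along the random path put
\[
\alpha_i:=1-\frac{w(x_{i+1})}{w(x_i)}\in(0,1).
\]
Lemma~\ref{lem:flow} gives
\begin{equation}\label{eq:pathenergy}
\E_\Pi\sum_i\frac{\rho_i^2}{\alpha_i}\le\sum_xw(x)\mu(x)=G\mu(o)<\infty .
\end{equation}
In particular, $\sum\rho_i^2<\infty$ almost surely.

By Lemma~\ref{lem:hit}, the rays that meet $\{F\le j\}\cap\{w\le e^{-2j}\}$ have measure at most $Ce^{-j}$. By the Borel--Cantelli lemma, almost every ray avoids these sets for all integers $j\ge j_0(\gamma)$. Taking $j=\max\{j_0,\lceil F(x_i)\rceil\}$, and using $\alpha\le-\log(1-\alpha)$ and $F\ge1$, we find a finite constant $C(\gamma)$ such that
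\[
\alpha_0+\dots+\alpha_i\le1+\log\frac{w(o)}{w(x_i)}\le C(\gamma)F(x_i),\qquad i\ge0 .
\]
Lemma~\ref{lem:hardy} and \eqref{eq:pathenergy} now show that $T(\gamma)<\infty$ for almost every ray.

Finally, Lemma~\ref{lem:hit} with $A=\{x\}$ and $t=w(x)$ shows that the rays through $x$ have measure at most $w(x)\capa(\{x\})$. Thus almost no ray contains a vertex of zero capacity, and the integral of $\sum_im(x_i)/\capa(\{x_i\})$ over the set of rays is at most $\sum_xm(x)w(x)\le1$. This contradicts \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radial}]
Put $f(r):=\log(e+\capa(B_r))$ and use the gauge $F=f\circ d$. The lengths $\rho/\sqrt M$ are adapted and $T$ is homogeneous in $\rho$, so it suffices to show that $T(\gamma)=\infty$ for $\rho$ on every ray.

Suppose that $T(\gamma)<\infty$. Then $\rho_i<1$ for $i\ge i_0$, and so $d(x_i)\le s_{i-1}+C$ for all $i$, with $s_{-1}:=0$. Since $d(x_i)\to\infty$, also $s_i\to\infty$. Hence
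\[
\int_0^\infty\frac{s\,\dd s}{f(s+C)}
=\sum_i\int_{s_{i-1}}^{s_i}\frac{s\,\dd s}{f(s+C)}
\le\sum_i\frac{s_i\rho_i}{F(x_i)}<\infty .
\]
Every $r\ge d(x_{i_0})$ lies in an interval $[d(x_i),d(x_{i+1}))$ with $i\ge i_0$. This interval has length $\rho_i$, and $\sigma\le\rho_i$ on it. Thus $\int_{d(x_{i_0})}^\infty\sigma\,\dd r\le\sum\rho_i^2<\infty$, contradicting \eqref{eq:radial}.
\end{proof}

\subsection{Logarithmic cutoffs}

Let $\Psi(\xi):=e^\xi-1-\xi$. We use the elementary bounds
\begin{equation}\label{eq:Psi}
\min\{|\xi|,\xi^2\}\le3\Psi(\xi),\qquad \xi_+^2\le2\Psi(\xi).
\end{equation}
The next lemma is a version of Moser's estimate for the logarithm of a supersolution \cite{Moser}.

\begin{lemma}\label{lem:log}
Let $u$ be $1$-superharmonic and $c>0$. Put $\ell:=\log(1+u/c)$ and $\nu(x):=\sum_yb(x,y)\Psi(\ell(y)-\ell(x))$. Then
\[
G\nu\le1+\ell-G(m\ell).
\]
\end{lemma}

\begin{proof}
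We have $\nu=L\ell-Lu/(u+c)\le L\ell+m$. Thus $\nu+m\ell\le(L+m)(1+\ell)$, and Lemma~\ref{lem:comparison}(a) applies.
\end{proof}

For $\eta:V\to[0,1]$ and $n\ge1$, define $\delta_\eta(x,y):=(\eta(x)-\eta(y))_+$ and the truncated energy density
\[
Q_n(\eta)(x):=\sum_yb(x,y)\min\{\delta_\eta(x,y),\,n\delta_\eta(x,y)^2\}.
\]

\begin{proposition}\label{prop:cutoffs}
Suppose that $(V,b,m)$ is stochastically complete. Then there are finitely supported functions $\eta_k:V\to[0,1]$ and integers $n_k\ge1$ such that
\begin{enumerate}
\item[(a)] for each $x$, one has $\eta_k(x)=1$ for all large $k$;
\item[(b)] $w>e^{-3n_k}$ on $\{\eta_k>0\}$;
\item[(c)] $\sum_{k\ge1}GQ_{n_k}(\eta_k)\le11$ on $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_n:=\{w<e^{-n}\}$ and $v_n:=G(m\1_{A_n})\le1$. By dominated convergence, $v_n\downarrow0$ pointwise.

\emph{Step 1: cutting off the set where $w$ is small.}
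Apply Lemma~\ref{lem:log} with $u=w\wedge e^{-n}$ and $c=e^{-3n}$. Then $0\le\ell\le\ell^*:=\log(1+e^{2n})\in[2n,3n]$, and $\ell=\ell^*$ outside $A_n$. Since $Gm\equiv1$,
\[
\ell-G(m\ell)=G\bigl(m(\ell^*-\ell)\bigr)-(\ell^*-\ell)\le3nv_n .
\]
This is the only use of stochastic completeness. The function $\eta':=[\ell/n-1]$ equals $1$ outside $A_n$ and vanishes on $\{w\le e^{-3n}\}$. By \eqref{eq:Psi}, $Q_n(\eta')\le3\nu/n$. Hence
\begin{equation}\label{eq:first}
GQ_n(\eta')\le\frac3n+9v_n .
\end{equation}

\emph{Step 2: making the support finite.}
For finite $D\ni o$, the function $w-w_D$ is $1$-superharmonic. Indeed, $(L+m)(w-w_D)$ vanishes in $D$ and equals $-Lw_D\ge0$ outside $D$. Given $\lambda>0$, apply Lemma~\ref{lem:log} with
\begin{equation}\label{eq:u}
u=1\wedge e^{3n}(w-w_D),\qquad c=(e^\lambda-1)^{-1}.
\end{equation}
Now $0\le\ell\le\lambda$, and $\eta'':=[2-2\ell/\lambda]$ vanishes on $\{u=1\}$. By \eqref{eq:Psi}, $Q_n(\eta'')\le8n\nu/\lambda^2$. Hence, for every $D$,
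\begin{equation}\label{eq:second}
GQ_n(\eta'')\le\frac{8n(1+\lambda)}{\lambda^2}.
\end{equation}
Put $\eta:=\eta'\wedge\eta''$. Outside $D$ we have $w\le e^{-3n}$ or $u=1$, so $\eta$ is supported in $D$. Since $\delta_\eta\le\max\{\delta_{\eta'},\delta_{\eta''}\}$,
\begin{equation}\label{eq:split}
Q_n(\eta)\le\1_{\{\eta>0\}}Q_n(\eta')+Q_n(\eta'').
\end{equation}
As $D\uparrow V$, we have $u\to0$ pointwise. So $\eta=1$ on any prescribed finite set, provided that $n$ is large and that $D$ is large in terms of $n$ and $\lambda$.

\emph{Step 3: separating the scales.}
Enumerate $V$. We choose $n_k,\lambda_k,D_k$ inductively, and write $\eta_k',\eta_k'',\eta_k$ for the corresponding functions. We require that $\eta_k=1$ on the first $k$ vertices, that the right side of \eqref{eq:second} is at most $2^{-k}$, and that
\[
H_k:=\sum_{j=1}^kG\bigl(\1_{\{\eta_j>0\}}Q_{n_j}(\eta_j')\bigr)\le10-2^{-k}.
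\]
Then (a) and (b) hold, and (c) follows from \eqref{eq:split}.

Suppose the choices have been made for $j<k$, with $H_0=0$. Put $S:=\bigcup_{j<k}\{\eta_j>0\}$ and $M:=10-2^{1-k}\ge9$. Since $S$ is finite,
\begin{equation}\label{eq:S}
\inf_Sw>0,\qquad \sup_Sv_n\longrightarrow0\quad(n\to\infty),
\end{equation}
where the supremum over the empty set is zero. By Lemma~\ref{lem:comparison}(b), $H_{k-1}\le Cw$ for some $C$. The function $H_{k-1}+9v_n$ is the potential of a measure carried by $S\cup A_n$. It is at most $M+9\sup_Sv_n$ on $S$ and at most $9+Ce^{-n}$ on $A_n$. Lemma~\ref{lem:comparison}(b) and \eqref{eq:first} therefore give, on all of $V$,
\[
H_{k-1}+GQ_n(\eta')\le M+9\sup_Sv_n+Ce^{-n}+\frac3n .
\]
For large $n$ the right side is at most $10-2^{-k}$. The requirements are now met by taking $n_k$, then $\lambda_k$, and then $D_k$ sufficiently large.
\end{proof}

\subsection{Necessity}

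\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is contained in Theorem~\ref{thm:suff}. Conversely, let the graph be stochastically complete and take $\eta_k,n_k$ from Proposition~\ref{prop:cutoffs}. Let $F:=\log(e+w^{-2})$, which is a gauge by Lemma~\ref{lem:gauge}. By (b), $F\le7n_k$ on $\{\eta_k>0\}$. On edges, define
\[
\rho(x,y)^2:=\frac1{11}\sum_k\min\{\delta_{\eta_k}(x,y),\,n_k\delta_{\eta_k}(x,y)^2\},
\]
and put $\rho=0$ elsewhere. Let $\mu(x):=\sum_yb(x,y)\rho(x,y)^2$ and $\phi:=G\mu$. By (c), $0\le\phi\le1$. In particular $\rho$ is finite, and $\mu=(L+m)\phi\le m+L\phi$. Thus $\rho$ is weakly adapted.

Fix a ray $\gamma$ and an integer $N$. Choose $k$ with $\eta_k=1$ on $x_0,\ldots,x_N$, and write $n=n_k$ and $\delta_i=\delta_{\eta_k}(x_i,x_{i+1})$. The ray leaves the support of $\eta_k$, so $\sum\delta_i\ge1$. If $\delta_i>0$, then $i\ge N$ and $F(x_i)\le7n$. Let
\[
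I:=\{i:\delta_i>1/n\},\qquad I':=\{i:0<\delta_i\le1/n\}.
\]
If $\sum_I\delta_i\ge1/2$, then $\sum_I\rho_i^2\ge1/22$. Otherwise $\sum_{I'}\rho_i\ge\frac12\sqrt{n/11}$, and
\[
\sum_{i\in I'}\frac{s_i\rho_i}{F(x_i)}\ge\frac1{14n}\Bigl(\sum_{i\in I'}\rho_i\Bigr)^2\ge\frac1{616}.
\]
So every tail of the series \eqref{eq:T} is at least $1/616$, and $T(\gamma)=\infty$.
\end{proof}

\section{Regular Dirichlet forms}\label{sec:forms}

Let $(\cE,\cF)$ be a regular symmetric Dirichlet form on $L^2(X,m)$ with zero killing measure, so that
\[
\cE(u,v)=\int\dd\Gamma(u,v)+\frac12\iint(u(x)-u(y))(v(x)-v(y))\,J(\dd x,\dd y).
\]
We use quasi-continuous versions throughout. We also use the chain and product rules for the strongly local energy measure $\Gamma$, and the fact that $\Gamma(u):=\Gamma(u,u)$ does not charge level sets of $u$; see \cite{CF,FOT}. Let $R_1$ be the $1$-resolvent. Stochastic completeness means $R_1\1=\1$. Put
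\[
\capa(A):=\inf\{\cE(h,h):h\in\cF,\ h\ge1\text{ q.e. on }A\}.
\]
A \emph{cutoff} is a function $\eta\in\cF$ with $0\le\eta\le1$ and
\[
F_\eta:=\log\bigl(e+\capa(\{\eta>0\})\bigr)<\infty .
\]
With $\delta_\eta$ as before, define the measures
\[
Q_n(\eta)(\dd x):=n\,\Gamma(\eta)(\dd x)+\int_{y\in X}\min\{\delta_\eta,n\delta_\eta^2\}\,J(\dd x,\dd y),
\qquad \mu_\eta:=Q_{F_\eta}(\eta).
\]
A measure $\mu$ charging no polar set has \emph{bounded potential} if $\int R_1\psi\,\dd\mu\le C\|\psi\|_1$ for all bounded integrable $\psi\ge0$. This holds, in particular, if $\mu\le m$.

\begin{theorem}\label{thm:form}
The form is stochastically complete if and only if there are cutoffs $\eta_k\to1$ a.e.\ and numbers $t_k>0$ with $\sum t_k=\infty$ such that $\sum t_k\mu_{\eta_k}$ has bounded potential.
\end{theorem}

In this section we fix $f$ with $0<f\le1$ and $\|f\|_1\le1$, and we put $w:=R_1f$ and $p:=\int(f-w)\,\dd m$. Then $0<w\le1$ a.e.\ and $\cE(w,w)\le1$. Since $p=\int f(1-R_1\1)\,\dd m$, stochastic completeness is equivalent to $p=0$.

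\subsection{The estimate for one cutoff}

The following lemma should be compared with \cite[Proposition~3.4]{DHLZ}. There all jumps enter quadratically. Here only the jumps that decrease $\eta$ enter, and the large ones enter linearly.

\begin{lemma}\label{lem:onecutoff}
For every cutoff $\eta$ and every $A\ge1$,
\[
p\le2\int f(1-\eta)\,\dd m+2A\int w\,\dd\mu_\eta+e^{2-A}.
\]
\end{lemma}

\begin{proof}
Put $N:=AF_\eta$, $\tau:=e^{1-N}$, and $\Phi(s):=(1+N^{-1}\log s)_+$. Let $h\in\cF$ satisfy $h\ge1$ q.e.\ on $\{\eta>0\}$. The functions
\[
\chi_0:=[2\eta-\Phi(w)],\qquad \chi_1:=[2h-w/\tau],\qquad \chi:=\chi_0\vee\chi_1
\]
belong to $\cF$, and $1-\chi\le2(1-\eta)$. Hence
\begin{equation}\label{eq:lower}
\cE(w,\chi)=\int(f-w)\chi\,\dd m\ge p-2\int f(1-\eta)\,\dd m .
\end{equation}
On $U:=\{\chi_0>\chi_1\}$ we have $\eta>0$ and $\chi_1<1$, and therefore $w>\tau$ q.e.

By symmetry, the jump part of $\cE(w,\chi)$ is the $J$-integral of
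\[
P(x,y):=(w(x)-w(y))(\chi(x)-\chi(y))
\]
over $\{w(x)>w(y)\}$. If $x\notin U$, then $\chi(x)-\chi(y)\le\chi_1(x)-\chi_1(y)$, and \eqref{eq:square} gives $P\le\tau(h(x)-h(y))^2$. If $x\in U$, write $w(y)=(1-\alpha)w(x)$ with $0<\alpha\le1$. Since $\Phi(w(x))>1/N$, we have $\Phi(w(y))\le\Phi(w(x))-\alpha/N$. Thus
\[
P\le w(x)\,\alpha\,(2\delta_\eta-\alpha/N)_+\le w(x)\min\{2\delta_\eta,N\delta_\eta^2\}.
\]
For the local part, the chain rule and the Cauchy--Schwarz inequality give
\begin{align*}
\dd\Gamma(w,\chi)&=\1_{\{0<\chi_1<1\}}\Bigl(2\,\dd\Gamma(w,h)-\frac{\dd\Gamma(w)}\tau\Bigr)\le\tau\,\dd\Gamma(h)
&&\text{outside }U,\\
\dd\Gamma(w,\chi)&=\1_{\{0<\chi_0<1\}}\Bigl(2\,\dd\Gamma(w,\eta)-\frac{\dd\Gamma(w)}{Nw}\Bigr)\le Nw\,\dd\Gamma(\eta)
&&\text{on }U.
\end{align*}
Altogether, $\cE(w,\chi)\le2A\int w\,\dd\mu_\eta+\tau\cE(h,h)$. The infimum of the last term over $h$ is at most $e^{1-N+F_\eta}\le e^{2-A}$. Combine this with \eqref{eq:lower}.
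\end{proof}

\subsection{The characterization and an integral test}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
If the condition holds, then $\liminf_k\int w\,\dd\mu_{\eta_k}=0$. Lemma~\ref{lem:onecutoff} gives $p\le e^{2-A}$ for every $A$, so $p=0$.

For the converse we run the construction of Proposition~\ref{prop:cutoffs}. Now $G\mu$ denotes the $1$-potential of $\mu$, and $v_n=R_1\1_{A_n}$. The inequality \eqref{eq:split} remains true by locality of $\Gamma$. The graph structure was used in three other places.

First, Lemma~\ref{lem:comparison}(b) is replaced by the domination principle \cite[Lemma~2.2.4]{FOT}. It states that if $\mu$ has finite energy and $G\mu$ is bounded $\mu$-a.e.\ by a constant or by a $1$-potential in $\cF$, then the bound holds on $X$. The measure $\1_{A_n}m$ is handled by exhausting $A_n$ with sets of finite measure.

Second, we need Lemma~\ref{lem:log} for a bounded $1$-excessive $u\in\cF$, with
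\[
\nu(\dd x):=\Gamma(\ell)(\dd x)+\int_{y\in X}\Psi(\ell(y)-\ell(x))\,J(\dd x,\dd y).
\]
For bounded $0\le\psi\in\cF$, the chain and product rules and the symmetry of $J$ give
\[
\int\psi\,\dd\nu=\cE(\ell,\psi)-\cE\Bigl(u,\frac\psi{u+c}\Bigr)
\le\cE(\ell,\psi)+\int\frac{u\psi}{u+c}\,\dd m .
\]
Hence $\nu$ has finite energy. Taking $\psi=R_1\psi_0$ with bounded integrable $\psi_0\ge0$ yields $G\nu\le1+\ell-R_1\ell$, as required. Therefore \eqref{eq:first} and \eqref{eq:second} hold as before.

Third, finiteness of the supports was used to obtain \eqref{eq:S}. Since $\int fv_n\,\dd m=\int_{A_n}w\,\dd m\to0$, we can choose integers $n(j)$ with $\sum_jj\int fv_{n(j)}\,\dd m<\infty$. Replace the function $u$ in \eqref{eq:u} by
\[
u_i:=\min\Bigl\{1,\ e^{3n}w,\ \sum_{j\ge i}jv_{n(j)}\Bigr\}.
\]
This function is $1$-excessive and is dominated by $e^{3n}w$, so it lies in $\cF$ by \cite[Lemma~2.3.2]{FOT}. It tends to zero a.e.\ as $i\to\infty$, and $i$ takes over the role of $D$. The function $\eta=\eta'\wedge\eta''$ lies in $\cF$, because $\eta'$ and $1-\eta''$ do. On $\{\eta>0\}$ we have $e^{3n}w>1$ and $u_i<1$, and hence $v_{n(j)}<1/j$ q.e.\ for all $j\ge i$. As $v_n$ decreases in $n$, this proves \eqref{eq:S} outside a polar set.

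In Step~3 we now require $\int_{\{\eta_k<1\}}f\,\dd m\le2^{-k}$ instead of $\eta_k=1$ on the first $k$ vertices. We obtain $\eta_k\to1$ a.e., together with (b) and (c). By (b), $\capa(\{\eta_k>0\})\le e^{6n_k}\cE(w,w)\le e^{6n_k}$. Thus $F_{\eta_k}\le7n_k$ and $\mu_{\eta_k}\le7Q_{n_k}(\eta_k)$. By (c), the condition holds with $t_k=1$.
\end{proof}

\begin{corollary}\label{cor:form}
Let $d:X\to[0,\infty)$ be continuous, with $\varphi\circ d\in\cF$ for every compactly supported Lipschitz function $\varphi$ on $[0,\infty)$. Put
\[
B_r:=\{d<r\},\qquad F(r):=\log(e+\capa(B_r)),\qquad \xi(x,y):=(d(y)-d(x))_+ .
\]
Suppose that $\int_{\{y:\,\xi>1\}}J(\dd x,\dd y)\le M\,m(\dd x)$ for some $M$. Let $\Lambda>0$ be a measurable function such that, on $B_r\setminus B_{r/4}$,
\[
\Gamma(d)(\dd x)+\int_{\{y:\,\xi\le1\}}\xi\min\Bigl\{\xi,\frac r{F(r)}\Bigr\}J(\dd x,\dd y)\le\Lambda(r)\,m(\dd x).
\]
Then the form is stochastically complete if
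\[
\int_R^\infty\frac{r\,\dd r}{\Lambda(r)\log(e+\capa(B_r))}=\infty\qquad\text{for every }R\ge1 .
\]
\end{corollary}

Under the hypotheses of \cite[Theorem~1.1]{DHLZ} one can take $\Lambda$ constant, which gives that theorem. The truncation allows $\Lambda(r)\to0$; see Section~\ref{sec:half}.

\begin{proof}
As in \cite{DHLZ}, we average over the cutoffs $\eta_r:=[2-2d/r]$. Suppose that $p>0$. By Lemma~\ref{lem:onecutoff}, there is $c>0$ with $\int w\,\dd\mu_{\eta_r}\ge2c$ for large $r$.

We have $\delta_{\eta_r}\le1\wedge(2\xi/r)$, and $\delta_{\eta_r}(x,y)=0$ unless $d(x)<r<2d(y)$. The contribution of the jumps with $\xi>1$ therefore tends to zero, by dominated convergence. For $r\ge4$, the rest of $\mu_{\eta_r}$ is carried by $B_r\setminus B_{r/4}$ and is at most $4r^{-2}F(r)\Lambda(r)\,m$. Hence, for large $r$,
\[
\frac{c\,r}{\Lambda(r)F(r)}\le\frac4r\int_{B_r\setminus B_{r/4}}w\,\dd m .
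\]
The integral of the right side over $r>0$ is at most $4\log4\,\|w\|_1$, a contradiction.
\end{proof}

\section{Half-lines and weakly spherically symmetric graphs}\label{sec:examples}

Let $S_n$ be the combinatorial spheres about $o$ in a locally finite graph, and let $C_n$ be the total weight of the edges from $S_n$ to $S_{n+1}$. The graph is \emph{weakly spherically symmetric} if the two rates $m(x)^{-1}\sum_{y\in S_{n\pm1}}b(x,y)$, for $x\in S_n$, depend only on $n$. By \cite[Theorem~5]{KLW13}, such a graph is stochastically complete if and only if
\begin{equation}\label{eq:wss}
\sum_{n=0}^\infty\frac{m(S_0\cup\dots\cup S_n)}{C_n}=\infty .
\end{equation}

\subsection{Exactness on half-lines}\label{sec:half}

Let $V=\mathbb N_0$ and $o=0$, with edge weights $b_n=b(n,n+1)$. There is just one ray. The series law gives
\begin{equation}\label{eq:series}
\capa(\{n\})^{-1}=\capa(\{0,\ldots,n\})^{-1}=\sum_{j\ge n}b_j^{-1}.
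\end{equation}
Therefore
\[
\sum_n\frac{m(n)}{\capa(\{n\})}=\sum_j\frac{m(\{0,\ldots,j\})}{b_j},
\]
which is the series \eqref{eq:wss}. So every stochastically complete half-line satisfies \eqref{eq:three} with no corrector, by virtue of the last term alone.

The example of \cite[Section~5.2]{GHHS} does not need that term. There $b_n=m(n+1)=\beta_nm(n)$ with $\beta_n\asymp n(\log n)^a$, and the $n$-th edge has the adapted length $\rho_n=(2\beta_n)^{-1/2}$. It is shown in \cite{GHHS} that the graph is stochastically complete exactly for $a\le1$, while \eqref{eq:old} holds exactly for $a\le0$. Since
\[
\int_0^\infty\sigma(r)\,\dd r=\sum_n\rho_n^2=\sum_n\frac1{2\beta_n},
\]
Corollary~\ref{cor:radial} covers the whole range $a\le1$. So does Corollary~\ref{cor:form}. Indeed, for $a>0$ the sequence $\beta_n$ is nondecreasing, and when $B_r=\{0,\ldots,n\}$ one can take $\Lambda(r)=\sqrt{\beta_n}\,r/F(r)$. The resulting integral is comparable to $\sum1/\beta_n$.

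The series \eqref{eq:T} is also optimal as a test in terms of the lengths and the gauge alone.

\begin{proposition}\label{prop:optimal}
Let $\rho_i>0$ with $\sum\rho_i=\infty$, and let $1\le F_0\le F_1\le\cdots$. If $\sum_i(s_i\rho_i/F_i+\rho_i^2)<\infty$, then there is a stochastically incomplete half-line on which the symmetric edge lengths $\rho_i$ are adapted and $i\mapsto F_i$ is a gauge.
\end{proposition}

\begin{proof}
Put
\[
R_j:=\sum_k\frac{\rho_ks_k^2}{F_k\max\{s_j,s_k\}^2},\qquad a_j:=\frac{\rho_j}{3R_j}.
\]
Since $\sum_j\rho_j/\max\{s_j,s_k\}^2\le2/s_k$, we have $\sum\rho_jR_j\le2\sum s_k\rho_k/F_k<\infty$. The sequence $R_j$ is nonincreasing, and the terms with $k\le i$ show that $R_i\ge s_i/(3F_i)$. Hence
\[
\sum_{j\le i}a_j\le F_i,\qquad \sum_ja_j=\infty,\qquad \sum_j\frac{\rho_j^2}{a_j}<\infty .
\]
Set $g_i:=\exp(-\sum_{j<i}a_j)$, $b_i:=(g_i-g_{i+1})^{-1}$, and $m(i):=b_{i-1}\rho_{i-1}^2+b_i\rho_i^2$, omitting the first term for $i=0$. The lengths are adapted. By \eqref{eq:series}, $\capa(\{0,\ldots,i\})=1/g_i\le e^{F_i}$, so $F$ is a gauge. The series \eqref{eq:wss} equals
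\[
\sum_im(i)g_i\le2\sum_i\frac{\rho_i^2}{1-e^{-a_i}}\le2\sum_i\rho_i^2\Bigl(1+\frac1{a_i}\Bigr)<\infty .\qedhere
\]
\end{proof}

\subsection{Instability under small perturbations}

In the graph below, the radial motion spends its time in long stretches with no drift. Before each stretch, the perturbation steers the chain to a part of the sphere that has very small weight. Within the stretch, it converts the tendency to move back to the heavy part into an outward drift.

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
\emph{The graph.}
Let $S_n$ be finite sets with strictly positive probability measures $\pi_n$, where $S_0=\{o\}$. Let $c_n$ be a coupling of $\pi_n$ and $\pi_{n+1}$. Given $C_n,\tau_n>0$, put
\[
b(x,y):=C_nc_n(x,y),\qquad m(x):=\tau_nC_n\pi_n(x),\qquad x\in S_n,\ y\in S_{n+1},
\]
with no other edges. The levels $S_n$ are the spheres about $o$. The outward and inward rates on $S_n$, $n\ge1$, are $1/\tau_n$ and $C_{n-1}/(\tau_nC_n)$. So the graph is weakly spherically symmetric.

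We arrange the levels in consecutive blocks $k=1,2,\ldots$. Put
\[
q:=\sqrt\kappa,\qquad c:=\frac{(\kappa-1)(q-1)}{(\kappa+1)(q+1)} .
\]
In block $k$, let $K:=4^k$, $\varepsilon:=2^{-k}/6$, and $N:=\lceil K/(c\varepsilon)\rceil$. Large parameters $W,M,Q$, depending on $k$, will be chosen in this order.

The block consists of a single vertex $z_k$, followed by copies $H_0,\ldots,H_{M+K}$ of $H:=\{-W,\ldots,0\}$. Write $(i,j)$ for the point $j$ of $H_i$. Consecutive copies are coupled by the symmetric probability measure that gives the pairs $(j,j+1)$ and $(j+1,j)$ mass proportional to $q^j$, for $-W\le j<0$. Each copy carries the marginal of this measure. The coupling with a single vertex is the only possible one.

Call $H_{M+1},\ldots,H_{M+K-1}$ \emph{flat}. Put $C_n=C_{n-1}$ on flat levels and $C_n=QC_{n-1}$ on the other levels of the block, starting from $C_{-1}=1$. Call $H_M,\ldots,H_{M+K-1}$ \emph{slow}. Put $\tau_n=K^{-2}$ on slow levels and $\tau_n=2^{-n}$ on all others.

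The slow levels of a block have the same value of $C_n$. They contribute at least $\sum_{i=1}^Ki/K^2\ge1/2$ to \eqref{eq:wss}. Hence $(V,b,m)$ is stochastically complete.

\emph{The perturbation.}
Obtain $b'$ by multiplying by $\kappa$ the weights of the edges
\begin{align*}
&\{(i,j),(i+1,j-1)\}&&\text{for }0\le i<M,\\
&\{(i,j),(i+1,j+1)\}&&\text{for }M\le i<M+K.
\end{align*}
Let $Y$ be the jump chain of $b'$ started at $z_k$, modified by conditioning each step from a non-flat level to be outward. Up to its arrival at $z_{k+1}$, the law of $Y$ does not depend on $Q$.

Between $H_0$ and $H_M$, the coordinate $j$ of $Y$ makes $M$ steps of a reflected walk on $H$. Its odds of moving down rather than up are $\kappa q^{j-1}:q^j=q:1$. The stationary measure of this walk gives $\{j\ge-N\}$ a mass that tends to zero as $W\to\infty$. Choose $W$ so that this mass is less than $\varepsilon/2$. The walk is irreducible with period two. Hence, for large $M$, the chain $Y$ arrives in $H_M$ at some $j<-N$ with probability at least $1-\varepsilon$.

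On a flat level, the mean increment of the coordinate $i$ at a point with $-W<j<0$ is
\[
\frac{(\kappa q^j+q^{j-1})-(\kappa q^{j-1}+q^j)}{\kappa q^j+q^{j-1}+\kappa q^{j-1}+q^j}=c .
\]
At $j=-W$ it is $(\kappa-1)/(\kappa+1)\ge c$, and on $H_M$ it is $1$. By optional stopping, the number of steps from the arrival in $H_M$ until $Y$ reaches $H_{M+K}$ or the row $j=0$ has mean at most $K/c$. It therefore exceeds $N$ with probability at most $\varepsilon$. From $j<-N$, the row $j=0$ cannot be reached in $N$ steps.

Call a crossing from $z_k$ to $z_{k+1}$ \emph{good} if it makes at most $N$ visits to the slow levels of the block, exactly one visit to each of its other levels, and no visit to an earlier block. We have shown that $Y$ makes a good crossing with probability at least $1-2\varepsilon$. Such a crossing has at most $M+N+2$ steps. The true jump chain steps inward from a non-flat level with probability at most $\kappa/Q$. If $Q\ge\kappa(M+N+2)/\varepsilon$, it therefore makes a good crossing with probability at least $1-3\varepsilon=1-2^{-k-1}$.

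By the strong Markov property, the jump chain of $b'$ started at $o$ makes a good crossing of every block with probability at least $1/2$. Since $b'\ge b$, the mean holding time at a vertex of $S_n$ is at most $\tau_n$. On this event, the conditional expectation of the lifetime given the jump chain is at most
\[
\sum_n2^{-n}+\sum_k\frac{\lceil6\cdot8^k/c\rceil}{16^k}<\infty .
\]
Thus $(V,b',m)$ is stochastically incomplete. The last assertion of the theorem follows from Remark~\ref{rem:stable} and Theorem~\ref{thm:suff}.
\end{proof}

\end{document}
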